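\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ii{{\bf i}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\curl{{\rm curl}\,}
\def\dive{{\rm div}\,}
\def\Op{{\rm Op}}
\def\oc{{\mathcal O}}
\def\hc{{\mathcal H}}
\def\ec{{\mathcal E}}
\def\fc{{\mathcal F}}
\def\lc{{\mathcal L}}
\def\dc{{\mathcal D}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\ep{\epsilon}

\begin{document}

\title[Dissipative eigenvalues]{Weyl formula for the dissipative eigenvalues of Maxwell's equations when the boundary coefficient crosses the value one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ be the generator of the semigroup for Maxwell's equations outside a smooth obstacle with the boundary condition $\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0$, $\gamma>0$. Petkov proved a Weyl formula with remainder $\oc(r)$ for the eigenvalues of $G_b$ near the negative real axis when $\gamma$ omits the value $1$. We prove this formula, in a half-strip, whenever $1$ is a regular value of $\gamma$, hence for an open dense set of coefficients. Under a non-periodicity condition we obtain a second term, given by the mean curvature. An example shows that the half-strip cannot be replaced by a shrinking neighbourhood of the axis.
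\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a bounded open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\R^3\setminus\bar K$. Denote by $\nu$ the unit normal directed into $\Omega$ and let $0<\gamma\in C^\infty(\Gamma)$. We are concerned with the mixed problem
\begin{equation}\label{1.1}
\begin{cases}
\pa_tE=\curl H,\quad \pa_tH=-\curl E&\text{in }\R^+\times\Omega,\\
\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0&\text{on }\R^+\times\Gamma.
\end{cases}
\end{equation}
It defines a contraction semigroup $e^{tG_b}$ in $\hc=L^2(\Omega;\C^6)$. Here $G_b$ is the closure of $G(E,H)=(\curl H,-\curl E)$ on the smooth fields with bounded support which satisfy the boundary condition.

Colombini, Petkov and Rauch \cite{CPR1} showed that $G_b$ has discrete spectrum in $\re\lambda<0$. The eigenfunctions give solutions of \eqref{1.1} whose total energy decays exponentially. For $S\subset\{\re\lambda\le-1\}$ let $N(r;S)$ be the number of eigenvalues $\lambda\in S$ with $|\lambda|\le r$, counted with algebraic multiplicities.

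Suppose first that $\gamma(x)\ne1$ everywhere. Then by \cite{CPR2} the large eigenvalues are either close to the imaginary axis or at distance $\oc(|\lambda|^{-\infty})$ from the negative real axis. For the latter, Petkov \cite{P} proved
\begin{equation}\label{1.2}
N(r;\Lambda)=W_0r^2+\oc(r),\qquad W_0=\frac1{4\pi}\int_\Gamma(\gamma_0^2-1)\,dS,
\end{equation}
where $\gamma_0=\max\{\gamma,1/\gamma\}$ and $\Lambda=\{|\im\lambda|\le C(1+|\re\lambda|)^{-2},\ \re\lambda\le-C'\}$. The ball with constant $\gamma$ had been treated in \cite{CP}. For the wave equation, also with $\gamma\neq1$, see \cite{P2}, \cite{P3}.

Our aim is to allow $\gamma$ to take the value $1$, the impedance of the vacuum. We assume only that
\begin{equation}\tag{H}
d\gamma(x)\ne0\quad\text{whenever }\gamma(x)=1 .
\end{equation}
This condition is open. It is also dense, since by Sard's theorem, for any $\gamma$, it holds for $c\gamma$ with almost every $c>0$. Under (H) the sets
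$$\Sigma_\pm=\{(x,\xi)\in T^*\Gamma:\ 1+|\xi|^2=\gamma(x)^{\pm2}\}$$
are smooth compact hypersurfaces, possibly empty. We say that (NP) holds if the periodic points of the Hamilton flow of $|\xi|^2-\gamma^{\pm2}$ have measure zero in $\Sigma_\pm$. For constant $\gamma\ne1$ this is the usual condition on the closed geodesics of $\Gamma$. Let $\mathcal M$ be the mean curvature of $\Gamma$, normalised to be $1$ when $K$ is the unit ball, and put
$$\mathcal S(C)=\{\re\lambda\le-1,\ |\im\lambda|\le C\},\qquad \mathcal A(\theta)=\{\re\lambda\le-1,\ |\arg(-\lambda)|\le\theta\}.$$

\begin{thm}\label{T1}
Assume {\rm(H)}. There exist $C_0>0$ and $0<\ep_0<1$ such that $G_b$ has no eigenvalues with $C_0\le|\im\lambda|\le\ep_0|\re\lambda|$. If $S=\mathcal S(C_0)$, or $S=\mathcal A(\theta)$ with $0<\theta<\pi/2$, then
\begin{equation}\label{1.3}
N(r;S)=W_0r^2+\oc(r),\qquad r\to\infty .
\end{equation}
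If moreover {\rm(NP)} holds, then
\begin{equation}\label{1.4}
N(r;S)=W_0r^2+W_1r+o(r),\qquad W_1=\frac1{4\pi}\int_\Gamma\Bigl(\gamma_0-\frac1{\gamma_0}\Bigr)\mathcal M\,dS .
\end{equation}
\end{thm}

In view of \cite{CPR2}, this contains \eqref{1.2}. Formula \eqref{1.4} seems to be new even for $\gamma\ne1$. Some condition like (NP) is needed for it, since for a ball with constant $\gamma\neq1$ the multiplicities are of order $r$.

It is natural to ask whether \eqref{1.2} holds as it stands for every $\gamma>0$. The answer is negative, and a strip of positive width is necessary.

\begin{thm}\label{T2}
Let $K$ be the unit ball and $\gamma(x)=(2+x_3)/(2-x_3)$. There exists $c>0$ such that
$$N(r;\mathcal S(c))\le W_0r^2-c\,r^{5/3}\quad\text{for large }r .$$
In particular, \eqref{1.2} fails for this $\gamma$, which satisfies {\rm(H)}.
\end{thm}

We do not know whether \eqref{1.3} remains true in $\mathcal A(\theta)$ when $1$ is a critical value of $\gamma$.

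We take from Sj\"ostrand and Vodev \cite{SjV} and from \cite{P} the reduction to the boundary and the count of real zeros by monotone eigenvalue branches. The new difficulty is that the regions $\gamma>1$ and $\gamma<1$ carry waves of different polarisations, whose branches move in opposite directions. These waves interact along the curve $\gamma=1$, at tangential frequencies of order $|\lambda|^{2/3}$. We control the interaction by a symmetriser, in the spirit of Kreiss \cite{Kr}. Its existence depends on a model ordinary differential system, which never converts one polarisation completely into the other. That system is equivalent to a Zakharov--Shabat system with a single-lobe potential, and this property corresponds to the absence of non-zero spectral singularities found by Klaus and Shaw \cite{KS}. We give a direct proof. We then separate the polarisations by Taylor's decoupling method \cite{T}, and use a perturbation determinant to show that the remaining coupling changes the counting function by $o(r)$.

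The plan is as follows. In Section 2 we reduce the problem to an operator $A(k)$ on $\Gamma$, where $k=-\lambda$. In Section 3 we estimate $A(k)^{-1}$. A decoupled operator $B(k)$ is constructed and studied in Section 4. In Section 5 we compare the zeros of $A$ and $B$ and complete the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 6.

\section{Reduction to the boundary}

Let $L^2_t$ be the space of square integrable complex tangent fields on $\Gamma$. We identify vectors and covectors and write $Ju=\nu\wedge u$. Let $\mathcal X$ be the space of $U=(E,H)\in\hc$ with $GU\in\hc$ and with tangential traces $E_t,H_t\in L^2_t$. Set
$$b_\pm U=E_t\pm JH_t,\qquad \beta=\frac{\gamma-1}{\gamma+1}.$$
Then $|\beta|<1$, and (H) says that $0$ is a regular value of $\beta$. The boundary condition reads $b_-U=\beta b_+U$. Smooth fields are dense in $\mathcal X$ (see \cite{BBCD}), so Green's formula gives
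\begin{equation}\label{2.1}
4\re(GU,U)=\|b_-U\|^2-\|b_+U\|^2,\qquad U\in\mathcal X .
\end{equation}
Since $G_b$ is maximal dissipative, it follows that $D(G_b)=\{U\in\mathcal X: b_-U=\beta b_+U\}$.

For $\re k>0$ the map
$$\mathcal G_0(k):\mathcal X\to\hc\times L^2_t,\qquad U\mapsto((G+k)U,\,b_+U)$$
is an isomorphism. Indeed, it is bounded from below by \eqref{2.1}. Its range is dense, because smooth boundary data can be lifted, and the substitution $H\mapsto-H$ turns $G|_{\ker b_+}$ into $-G_b$ for $\gamma\equiv1$. In the same way $U\mapsto((G-1)U,b_-U-\beta b_+U)$ is an isomorphism, so $b_--\beta b_+$ is onto. Define holomorphic families of bounded operators in $L^2_t$ by
$$\Theta(k)u=b_-\mathcal G_0(k)^{-1}(0,u),\qquad A(k)=\Theta(k)-\beta .$$
For real $k$ and two solutions of $(G+k)U=0$, integration by parts gives $(E_t,JH'_t)=k(U,U')=(JH_t,E'_t)$. Moreover, $(E,H)\mapsto(H,-E)$ preserves the solutions. These two facts imply
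\begin{equation}\label{2.2}
\Theta(\bar k)=\Theta(k)^*,\qquad \Theta(k)J=-J\Theta(k).
\end{equation}

We denote by $\Delta\ge0$ the Hodge Laplacian of $\Gamma$, on fields or on functions. Let $Z$ be equal to $1$ on gradients and to $-1$ on their orthogonal complement in $L^2_t$. It commutes with $\Delta$ and is a classical pseudo-differential operator with principal symbol
$$z(\eta)=2|\eta|^{-2}\eta\,\eta^T-I .$$
Put $t(\rho,k)=\rho^2(k+\sqrt{k^2+\rho^2})^{-2}$ and $T(k)=t(\sqrt\Delta,k)$. Thus $t=(q-1)/(q+1)$ with $q=\sqrt{1+\rho^2/k^2}$, $\re q>0$. From $\im t=\im(q^2)/(|q+1|^2\re q)$ we get, in every sector $|\arg k|\le\theta<\pi/2$,
\begin{equation}\label{2.3}
\im t(\rho,k)\ge c\,|\im k|\,\frac{\rho^2}{(|k|+\rho)^3},\qquad \im k\le0 .
\end{equation}

We use the classical pseudo-differential calculus with parameter $k$ in such a sector (see \cite{Sh}). An operator of order $-1$ in this calculus has norm $\oc(|k|^{-1})$, and it is bounded, uniformly in $k$, in the ordinary class $\Psi^{-1}=\Psi^{-1}_{1,0}(\Gamma)$.

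\begin{prop}\label{P21}
Let $|\arg k|\le\theta<\pi/2$ and let $|k|$ be large. Then $\Theta(k)$ is an operator with parameter of order $0$, with principal symbol $t(|\eta|,k)z(\eta)$, and
\begin{equation}\label{2.4}
\Theta(k)=T(k)Z+R_0(k),
\end{equation}
where $R_0$ is an operator with parameter of order $-1$. The operator $A(k)$ is Fredholm of index zero. The algebraic multiplicity of $-k$ as an eigenvalue of $G_b$ equals the multiplicity of $k$ as a zero (characteristic value) of $A$, in the sense of \cite{GS}.
\end{prop}

\begin{proof}
The components of a solution of $(G+k)U=0$ are $L^2$ solutions of the Helmholtz equation. Hence their gradients on $\Gamma$ are obtained from their traces by applying $\nabla_\Gamma-\nu\mathcal N(k)$. The scalar Dirichlet-to-Neumann map $\mathcal N(k)$ is an operator with parameter, with principal symbol $\varrho=\sqrt{k^2+|\eta|^2}$. Restrict to $\Gamma$ the equations $(G+k)U=0$, $\dive E=\dive H=0$, and add $b_+U=u$. We get a system for $U|_\Gamma$ whose principal part, with $\zeta=\ii\eta-\varrho\nu$, is
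$$\zeta\wedge E=kH,\quad\zeta\wedge H=-kE,\quad\zeta\cdot E=\zeta\cdot H=0,\quad E_t+JH_t=u .$$
For $k\ne0$ the field is determined by $E_t$, and $kJH_t=(\varrho-\varrho^{-1}\eta\eta^T)E_t$. Since $k+\varrho\neq0$, it is determined by $u$, and $E_t-JH_t=tzu$. For $k=0$, $\eta\ne0$, both $E$ and $H$ are multiples of $\zeta$. They vanish if $u=0$, because $\eta$ and $J\eta$ are independent.

Thus the symbol is injective for $(\eta,k)\ne0$, and for large $|k|$ the system has a left inverse in the calculus. This gives the assertion on $\Theta$. Since $\Delta Z$ is a differential operator, $TZ=(k+\sqrt{k^2+\Delta})^{-2}\Delta Z$ belongs to the same calculus, and \eqref{2.4} follows.

For fixed $k$ the operator $A(k)$ has the invertible principal symbol $z-\beta$. Its index is zero by \eqref{2.2} and continuity. Finally, let $\mathcal G(k)U=((G+k)U,b_-U-\beta b_+U)$. Then $\mathcal G(k)\mathcal G_0(k)^{-1}$ is triangular with diagonal entries $I$ and $A(k)$. On the other hand, if we split $\mathcal X$ into $D(G_b)$ and a complement, $\mathcal G(k)$ is triangular with diagonal entries $G_b+k$ and a fixed isomorphism. Multiplicities are preserved by invertible holomorphic factors and by adding invertible direct summands, which proves the last assertion.
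\end{proof}

\section{Symmetriser and eigenvalue-free region}

We start with the model problem. For matrix functions of $\sigma\in\R^2$ set
$$\lc m=\pa_{\sigma_1}m+\ii|\sigma|^2[z(\sigma),m].$$
Note that $|\sigma|^2z(\sigma)$ is a polynomial. Let $\phi(\sigma)=\sigma_1/\la\sigma\ra$, so that $\pa_{\sigma_1}\phi\ge\la\sigma\ra^{-3}$.

\begin{prop}\label{P31}
There is a Hermitian matrix symbol $m_0\in S^0_{1,0}(\R^2)$ with $\lc m_0>0$ everywhere and such that, for large $|\sigma|$,
$$m_0z+zm_0\ge 4c_0>0,\qquad [z,m_0]=\oc(|\sigma|^{-3}).$$
\end{prop}

\begin{proof}
Let $W(\sigma)$ be the unitary solution of $\pa_{\sigma_1}W=-\ii|\sigma|^2zW$, $W(0,\sigma_2)=I$. Write $\tilde m=W^*mW$. Then $\pa_{\sigma_1}\tilde m=W^*(\lc m)W$. The rotation $J$ by $\pi/2$ anticommutes with $z$, and $\pa_{\sigma_1}z=-2\sigma_2|\sigma|^{-2}Jz$. Hence, for $\sigma\ne0$,
$$z_1=z+\ii fJ,\quad f=\sigma_2|\sigma|^{-4},\qquad\text{satisfies}\qquad \lc z_1=\ii(\pa_{\sigma_1}f)J=\oc(|\sigma|^{-4}).$$
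Therefore $\tilde z_1$ has limits $z_\pm(\sigma_2)$ as $\sigma_1\to\pm\infty$, uniformly in $\sigma_2$. They are continuous functions with values in the unit sphere of the three-dimensional Euclidean space of traceless Hermitian matrices, equipped with the operator norm. We claim that
\begin{equation}\label{3.1}
\sup_{\sigma_2}\|z_+(\sigma_2)-z_-(\sigma_2)\|<2 .
\end{equation}
For $\sigma_2=0$ all matrices are diagonal and $z_+=z_-$. For $\sigma_2\ne0$ put $\alpha=\arctan f$. Then
$$\lc(\cos\alpha\;z_1)=(\pa_{\sigma_1}\alpha)(-\sin\alpha\;z+\ii\cos\alpha\;J).$$
So $\sigma_1\mapsto\cos\alpha\;\tilde z_1$ is a curve on the unit sphere, joining $z_-$ to $z_+$ with speed $|\pa_{\sigma_1}\alpha|$. Its length is $2\arctan|\sigma_2|^{-3}$. This is less than $\pi$ and tends to $0$ as $|\sigma_2|\to\infty$. By continuity we obtain \eqref{3.1}.

Fix $L$ such that $2\tanh L$ exceeds the supremum in \eqref{3.1}, and set
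$$m_\infty=\cosh(L\phi)\,z_1+\sinh(L\phi).$$
Then $m_\infty z+zm_\infty\ge2e^{-L}$ and $[z,m_\infty]=\oc(|\sigma|^{-3})$. For some $R$ and all $|\sigma|\ge R$,
$$\lc m_\infty=L(\pa_{\sigma_1}\phi)\bigl(\cosh(L\phi)+\sinh(L\phi)z_1\bigr)+\oc(|\sigma|^{-4})>0 .$$

It remains to modify $m_\infty$ on a compact set. As $s\to+\infty$,
$$\tilde m_\infty(s,\sigma_2)-\tilde m_\infty(-s,\sigma_2)\to(z_+-z_-)\cosh L+2\sinh L>0,$$
uniformly for $|\sigma_2|\le R+1$. Take an even $\chi\in C_0^\infty(\R)$, non-increasing on $\R^+$ and equal to $1$ on a sufficiently large interval containing $[-R,R]$. Then $Q(\sigma_2)=-\int\chi'(\sigma_1)\tilde m_\infty\,d\sigma_1>0$ for $|\sigma_2|\le R+1$. For these $\sigma_2$ define $m_1$ by
$$\tilde m_1=(1-\chi(\sigma_1))\tilde m_\infty+\int_{-\infty}^{\sigma_1}\Bigl(\chi'(s)\tilde m_\infty(s,\sigma_2)+\frac{\chi(s)}{\|\chi\|_{L^1}}Q(\sigma_2)\Bigr)ds .$$
It is smooth and equals $m_\infty$ for large $|\sigma_1|$. Also
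$$\pa_{\sigma_1}\tilde m_1=(1-\chi)\pa_{\sigma_1}\tilde m_\infty+\chi Q/\|\chi\|_{L^1}>0 .$$
We take $m_0=\psi(\sigma_2)m_1+(1-\psi(\sigma_2))m_\infty$, where $0\le\psi\le1$ is supported in $(-R-1,R+1)$ and equals $1$ on $[-R,R]$.
\end{proof}

\begin{prop}\label{P32}
Assume {\rm(H)}. There exist $C_0>0$ and $0<\ep_0<1$ such that
$$\|A(k)^{-1}\|\le C|k|\qquad\text{for }C_0\le|\im k|\le\ep_0\re k .$$
\end{prop}

\begin{proof}
By \eqref{2.2} we may take $k=r(1-\ii\kappa)$ with $C_0/r\le\kappa\le\ep_0$. Increasing $C_0$, we may suppose $r$ as large as we wish. Put $\mu=r^{2/3}$ and $\la\eta\ra_\mu=(\mu^2+|\eta|^2)^{1/2}$. Let $S^j_\mu$ be the class of symbols with $|\pa_x^\alpha\pa_\eta^{\alpha'}a|\le C_{\alpha,\alpha'}\la\eta\ra_\mu^{j-|\alpha'|}$. Up to a power of $\mu$, this is the usual semiclassical class with small parameter $1/\mu$. We have $tz\in S^0_\mu$ and $rtz\in S^1_\mu$, uniformly in $k$.

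Choose $0\le\psi\in C^\infty(\Gamma)$, $\psi\le1$, equal to $1$ near $\{\beta=0\}$ and supported where $d\beta\ne0$. On its support we use the oriented orthonormal frame with first vector $d\beta/|d\beta|$, and we set $s(x)=(4r^2|d\beta|)^{1/3}$. For small $\delta>0$, and $r$ so large that $\delta r\ge\mu$, define
$$m(x,\eta)=\psi\Bigl(m_0\bigl(\eta/s\bigr)+c_0\,\phi\bigl(\eta/(\delta r)\bigr)\Bigr)+(1-\psi)\frac{|\eta|^2z}{\la\eta\ra_\mu^2}.$$
In the rest of the proof $c,C,R$ and the implied constants are independent of $\delta,C_0,\ep_0,k$. We have $m\in S^0_\mu$ uniformly, and
\begin{equation}\label{3.2}
\|[z,m]\|\le C\mu^3\la\eta\ra_\mu^{-3},\qquad mz+zm\ge c\quad\text{for }|\eta|\ge R\mu .
\end{equation}
Let $M$ be the self-adjoint part of $\Op(m)$. Since $r\Theta=\Op(rtz)+\oc(1)$ and $r\le\mu^2$, the calculus gives
$$2r\,\im(MA)+\mu A^*A=\Op(p)+\oc(1)$$
in operator norm, where $p\in S^1_\mu$ is the Hermitian symbol
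$$p=r\,d\beta\cdot\pa_\eta m+\ii r(\re t)[z,m]+r(\im t)(mz+zm)+\mu(tz-\beta)^*(tz-\beta).$$
The first two terms are $\oc(r/\la\eta\ra_\mu)$. The third is non-negative for $|\eta|\ge R\mu$ and is $\oc(\kappa r^{1/3})$ elsewhere. Fix $R_1$ so large that $tz-\beta$ is uniformly invertible for $|\eta|\ge R_1r$. We show that $p\ge c/\delta-C$ by considering three regions.

(a) Let $\psi(x)=1$ and $|\eta|\le\delta r$. Here $\re t=\frac{|\eta|^2}{4r^2}(1+\oc(\kappa^2+|\eta|^2/r^2))$. By \eqref{3.2} and the choice of $s$, the sum of the first two terms of $p$ is at least
$$\frac{s^2}{4r}(\lc m_0)(\eta/s)+\frac c\delta-C\kappa^2r^{1/3}-C .$$
For $|\eta|\le R\mu$ the term with $\lc m_0$ is at least $cr^{1/3}$. For $|\eta|\ge R\mu$ it is positive, and the third term of $p$ is at least $c\kappa r^{1/3}$ by \eqref{2.3}. In both cases the errors containing $\kappa$ are absorbed if $\ep_0$ is small.

(b) Let $\delta r\le|\eta|\le R_1r$. By \eqref{2.3} and \eqref{3.2}, $p\ge cC_0\delta^2-C/\delta$. This exceeds $1/\delta$ if $C_0$ is large, depending on $\delta$.

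(c) In the remaining region either $|\eta|\ge R_1r$, or $|\beta|\ge c$ and $|t|\le C\delta^2$. Thus $tz-\beta$ is uniformly invertible, and $p\ge c\mu-Cr^{1/3}$.

Now fix $\delta$ small and apply the sharp G{\aa}rding inequality for systems. We get
$$\|u\|^2\le2r\,\im(MAu,u)+\mu\|Au\|^2,$$
hence $\|u\|\le Cr\|Au\|$. Since $A$ has index zero, the proposition follows.
\end{proof}

\section{Properties of the decoupled operator $B(k)$}

Fix $\pi/4<\theta<\pi/2$. For large $r$ put $\mu=r^{2/3}$ and
$$\dc_r=\{k:\ r/8<|k|<8r,\ |\arg k|<\theta\}.$$
All families below are holomorphic in $k$, and all bounds are uniform in $k$ and $r$. We carry out the construction in a slightly larger region of the same form, so that Cauchy's inequalities apply in $\dc_r$.

Let $\fc_j$ be the set of families $F$ such that $F$ is bounded in $\Psi^0$ and $\mu^{-j}F$ is bounded in $\Psi^{-j}$. Define $\ec_j$ in the same way with $\Psi^{-1}$ and $\Psi^{-1-j}$. A typical element of $\ec_j$ is
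$$w_j=(1+\Delta)^{-1/2}(1+\Delta/\mu^2)^{-j/2}.$$
For $F\in\ec_j$ the operators $Fw_j^{-1}$ and $w_j^{-1/2}Fw_j^{-1/2}$ are uniformly bounded. Products of elements of $\fc_i$ and $\ec_j$, in either order, lie in $\ec_{i+j}$. A bounded family of symbols $f$ gives a bounded family $f(\sqrt\Delta)$ with scalar principal symbols \cite[Chapter XII]{T}. In particular $T\in\fc_0$, and
\begin{equation}\label{4.1}
[F,T],\ [F,\beta]\in\ec_j\qquad\text{for }F\in\fc_j .
\end{equation}
We write $F^d=\frac12(F+ZFZ)$ and $F^o=F-F^d$, and we denote by $n_-$ the number of negative eigenvalues.

\begin{prop}\label{P41}
Let $N\ge1$. There exist a family $V$, with $V$ and $V^{-1}$ uniformly bounded, and a Fredholm family $B$, commuting with $Z$ and self-adjoint for real $k$, such that
\begin{equation}\label{4.2}
ZV^{-1}AV-B\in\ec_N,\qquad B-ZA^d\in\ec_1,\qquad ZB-(TZ-\beta)\in\ec_0 .
\end{equation}
The zeros of $B$ in $\dc_r$ are real, and $\|B(k)^{-1}\|\le Cr^2/|\im k|$. The number of zeros in an interval $[a,b)$, with multiplicities, is $n_-(B(b))-n_-(B(a))$.
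\end{prop}

\begin{proof}
Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $Y=\psi(\Delta/\mu^2)T^{-1}$. For $\rho\ge\mu$ we have $|t|^{-1}\le C\mu\le C\rho$, with the corresponding bounds for derivatives. So $\mu^{-1}Y$ is bounded in $\Psi^0$ and $Y$ is bounded in $\Psi^1$. Hence $Y\ec_j$ and $\ec_jY$ are contained in $\fc_{j+1}$. Also $I-TY\in\fc_1$.

Suppose that $A_j=TZ-\beta+R_j$ with $R_j\in\ec_0$, that $F=A_j^o\in\ec_j$, and that $A_j$ is self-adjoint for real $k$. This is true for $A_0=A$, by \eqref{2.4} and $[Z,\beta]\in\Psi^{-1}$. Put
$$X=-\tfrac14Z(YF+FY)\in\fc_{j+1}.$$
This operator anticommutes with $Z$ and is skew-adjoint for real $k$. By \eqref{4.1}, modulo $\ec_{j+1}$,
$$[A_j,X]\equiv[TZ,X]=Z(TX+XT)\equiv-F .$$
By Duhamel's formula and Beals' commutator characterisation, $e^{sX}$ is bounded in $\Psi^0$ for $|s|\le1$. Therefore
$$A_{j+1}:=e^{-X}A_je^X=A_j+[A_j,X]+\int_0^1(1-s)e^{-sX}[[A_j,X],X]e^{sX}ds$$
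equals $A_j^d$ modulo $\ec_{j+1}$, and it has the required properties. After $N$ steps we obtain $A_N=V^{-1}AV$. We set
$$B=ZA_N^d+Lrk^{-1}w_N$$
with a constant $L>0$. Then \eqref{4.2} holds.

We have $B=T-Z\beta^d+ZR_N^d+Lrk^{-1}w_N$. The family $w_0^{-1/2}ZR_N^dw_0^{-1/2}$ is bounded, holomorphic and self-adjoint for real $k$. Hence, for $\im k<0$, \eqref{2.3} and Cauchy's inequality give
$$\im B\ge\frac{|\im k|}r\Bigl(\frac{cr\Delta}{(r+\sqrt\Delta)^3}-Cw_0+cLw_N\Bigr).$$
Since $\mu^3=r^2$, the first term in the bracket exceeds $(C+1)w_0$ on the spectral subspace $\sqrt\Delta\ge L_1\mu$, if $L_1$ and $r$ are large. On the complement the last term does so, if $L$ is large. Thus
\begin{equation}\label{4.3}
\im B\ge r^{-1}|\im k|\,w_0,\qquad\im k<0 .
\end{equation}
Next, $B$ is a compact perturbation of $I-Z\beta^d\ge1-\max|\beta|>0$, and $\re B\ge c-Crw_0$. With \eqref{4.3} this yields $|(Bu,u)|\ge cr^{-2}|\im k|\,\|u\|^2$, and the bound for $B^{-1}$ follows. For $\im k>0$ we take adjoints.

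For real $k$, \eqref{4.3} gives $B'(k)\le-w_0/r<0$. Hence the multiplicity of a zero is the dimension of the kernel, and the eigenvalues of $B(k)$ cross $0$ strictly downwards. This proves the last statement.
\end{proof}

We shall use the semiclassical Weyl law in the following form (see \cite{PR}, \cite[Chapters 10, 11]{DS}, \cite{I}). Let $P$ be a scalar self-adjoint classical $h$-pseudo-differential operator of order $0$ on $\Gamma$, with principal symbol $p$ and subprincipal symbol $p_1$. Suppose that $p\ge c>0$ outside a compact set and $dp\ne0$ on $\{p=0\}$. Then
\begin{equation}\label{4.4}
n_-(P)=(2\pi h)^{-2}\Bigl({\rm vol}\{p<0\}-h\int_{p=0}p_1\,dL\Bigr)+\oc(h^{-1}),
\end{equation}
where $dL$ is the Liouville measure. The remainder is $o(h^{-1})$ if the periodic points of the Hamilton flow have measure zero in $\{p=0\}$.

\begin{prop}\label{P42}
Assume {\rm(H)}. Uniformly for $r/4\le k\le4r$ we have $n_-(B(k))=W_0k^2+\oc(r)$. Under {\rm(NP)} we have $n_-(B(k))=W_0k^2+W_1k+o(r)$.
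\end{prop}

\begin{proof}
\emph{Reduction to scalar operators.} Put $h=1/k$ and $U=\nabla_\Gamma\Delta^{-1/2}$, with $U=0$ on locally constant functions. Up to finite-dimensional spaces, $U$ and $JU$ map $L^2(\Gamma)$ isometrically onto $\ker(Z-1)$ and $\ker(Z+1)$. Both intertwine the Laplacians. The operator $-\dive\beta\nabla_\Gamma$ differs from $\frac12(\Delta\beta+\beta\Delta)$ by a function, so $U^*\beta U-\beta\in\Psi^{-2}$. By \eqref{2.2} and \eqref{4.2} we obtain $n_-(B)=n_-(B_+)+n_-(B_-)+\oc(1)$, where
$$B_\pm=T\mp\beta+U^*R_0U+F_\pm,\qquad -Cw_1\le F_\pm\le Cw_1 .$$
The $h$-principal symbol of $T\mp\beta$ is $p_\pm=t(|\xi|,1)\mp\beta$, and its subprincipal symbol vanishes. We have $\{p_\pm=0\}=\Sigma_\pm$, and $dp_\pm\ne0$ there by (H).

Let $r_1$ be the $h$-principal symbol of $h^{-1}R_0$. The function $s(x,\xi)=\la r_1\xi,\xi\ra/|\xi|^2$ is bounded, and smooth for $\xi\ne0$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $0$ and $\chi_1$ has small support. The operators $\chi_i(h^2\Delta)$ commute with $h^{-1}R_0$ up to $\oc(h)$, and $U\chi_2(h^2\Delta)$ is an $h$-pseudo-differential operator. Therefore
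\begin{equation}\label{4.5}
P'_\pm-Cw_1-o(h)\le B_\pm\le P''_\pm+Cw_1+o(h).
\end{equation}
Here $P'_\pm$, $P''_\pm$ have principal symbol $p_\pm$ and subprincipal symbols $\chi_2^2s-C\chi_1^2$ and $\chi_2^2s+C\chi_1^2$, respectively, with $C$ independent of $\chi_1$.

\emph{Removal of $w_1$.} Let $P$ be one of these operators and $p$ its principal symbol. Take a finite partition of unity $\{\psi\}$, subordinate to charts, such that near each ${\rm supp}\,\psi$ either $d\beta\ne0$ throughout or $\beta\ne0$ throughout. Put $e_\eta=\psi e^{\ii x\cdot\eta}$. For $\xi=h\eta$ and small $|\xi|$, $|\tau|$, the function $e^{\ii\tau P/h}e_\eta$ has a WKB expansion with phase $x\cdot\xi+\tau(p(x,\xi)+\oc(\tau))$. In the first case, integration by parts in $x$ gives $(e^{\ii\tau P/h}e_\eta,e_\eta)=\oc(\la\tau/h\ra^{-2})$. In the second case the $\tau$-derivative of the phase is bounded away from zero.

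Choose $g\ge{\bf 1}_{[-1,1]}$ with $\hat g\in C_0^\infty$ supported near $0$. In both cases Fourier inversion gives
$$\bigl(g((P-E)/h)e_\eta,e_\eta\bigr)\le Ch\qquad\text{for }|E|\le c,\ |h\eta|\le c .$$
Summing over intervals of length $h$, we get
\begin{equation}\label{4.6}
((|P|+h)^{-1}e_\eta,e_\eta)\le C\log r,\qquad|h\eta|\le c .
\end{equation}
Since $(w_1u,u)\le\mu\|u\|_{H^{-1}}^2$, we have $Cw_1\le Q+\oc(\mu h^2)$, where
$$(Qu,u)=C'\mu\sum_\psi\int_{|h\eta|\le c}\la\eta\ra^{-2}|(u,e_\eta)|^2d\eta .$$
By \eqref{4.6}, the trace of $(|P|+h)^{-1/2}Q(|P|+h)^{-1/2}$ is $\oc(\mu\log^2r)=o(r)$. So, for fixed $0<\ep<1/2$, we have $Q\le\ep(|P|+h)$ on a subspace of codimension $o(r)$. The min-max principle and \eqref{4.5} yield
$$n_-(P''_\pm+3\ep h)-o(r)\le n_-(B_\pm)\le n_-(P'_\pm-3\ep h)+o(r).$$

The sets $\{p_\pm<0\}$ are disjoint, and their union is $\{|\xi|^2<\gamma_0^2-1\}$. Thus \eqref{4.4} gives the first assertion. Under (NP) we let $\ep\to0$ and shrink the support of $\chi_1$. The zero section has Liouville measure zero, so we get a two-term asymptotic with second coefficient
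\begin{equation}\label{4.7}
-(2\pi)^{-2}\sum_\pm\int_{\Sigma_\pm}s\,dL .
\end{equation}

\emph{Computation of \eqref{4.7}.} Write $\Gamma$ near $x$ as the graph of a function $\Phi$ over its tangent plane. The symbolic construction of Section 2 expresses $r_1(x,\xi)$ as a universal polynomial in the derivatives $\pa^\alpha\Phi(0)$, $|\alpha|\ge2$, with coefficients depending on $\xi$. By dilation invariance it is homogeneous of weight one, where $\pa^\alpha\Phi$ has weight $|\alpha|-1$. So it is linear in $\Phi''(0)$. The average of $s$ over the circle $|\xi|=\rho$ is invariant under rotations of the tangent plane. Hence it equals $\mathcal M(x)s_0(\rho)$ with a universal function $s_0$, which we compute for the unit ball.

For the ball, let $Y_l$ be a spherical harmonic of degree $l$ and $R=|x|$. We have the solutions $E=R^{-1}v(R)J\nabla_\Gamma Y_l$, where $v$ is the decaying solution of $v''=(k^2+l(l+1)R^{-2})v$. On $\Gamma$ they satisfy $JH_t=-\frac{v'(1)}{kv(1)}E_t$. With $\rho^2=h^2l(l+1)$ and $q=\sqrt{1+\rho^2}$, the WKB formula gives
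$$-\frac{v'(1)}{kv(1)}=q-\frac{h\rho^2}{2q^2}+\oc(h^2).$$
By \eqref{2.2}, the eigenvalue of $U^*\Theta U$ on $Y_l$ is the image of this number under $y\mapsto(y-1)/(y+1)$. Hence $s_0=-\rho^2q^{-2}(q+1)^{-2}$. On $\Sigma_\pm$ we have $q=\gamma_0$ and $dL=\frac12q(q+1)^2dS\,d\varphi$, where $\varphi$ is the polar angle of $\xi$. Therefore \eqref{4.7} equals $W_1$.
\end{proof}

\section{Relation between the zeros of $A(k)$ and $B(k)$}

Assume (H) and apply Proposition \ref{P41} with $N=90$. Set
$$F=ZV^{-1}AV-B\in\ec_N,\qquad D(k)=\det\bigl(I+F(k)B(k)^{-1}\bigr).$$
The function $D$ is meromorphic in $\dc_r$. By \cite{GS}, its order at a point is the multiplicity of $A$ there minus that of $B$.

\begin{prop}\label{P51}
For large $r$ and $k\in\dc_r\setminus\R$ we have
\begin{align}
\log|D(k)|&\le C\mu^2(r^2/|\im k|)^{1/10},\label{5.1}\\
\log|D(k)|&\le r^{19/20}\qquad\text{if }|\im k|\ge1/r,\label{5.2}\\
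\log|D(k)|&\ge-r^{19/20}\quad\ \text{if }C_0\le|\im k|\le\ep_0\re k .\label{5.3}
\end{align}
\end{prop}

\begin{proof}
Write $w_N=w_0\chi$ with $\chi=(1+\Delta/\mu^2)^{-N/2}$. The singular values satisfy $s_j(w_0)\le Cj^{-1/2}$ and $s_j(\chi)\le C(1+j/\mu^2)^{-N/2}$. Since $\log(1+x)\le Cx^{1/10}$, the bound for $B^{-1}$ gives \eqref{5.1}.

Let $|\im k|\ge1/r$, so that $\|B^{-1}\|\le Cr^3$. Put $\ell=r^{7/10}$ and let $\Pi$ be the spectral projection on $\Delta\le\ell^2$. Given $g$, set $v=\chi B^{-1}g$. As $(\mu/\ell)^N=r^{-3}$, we have $\|(I-\Pi)v\|\le C\|g\|$. By \eqref{4.2}, $ZB=TZ-\beta+R$ with $R\in\ec_0$. Hence
$$\beta v=TZv+([\beta,\chi]+\chi R)B^{-1}g-\chi Zg .$$
Here $[\beta,\chi]+\chi R\in\ec_N$, so
$$\|\beta v\|\le C\bigl(\ell^2r^{-2}\|v\|+\|w_0v\|+\|g\|\bigr).$$
Let $\ell^{-2/3}\le\tau\le1$. Then $\ell^2r^{-2}=o(\tau)$. Separating the regions $|\beta|\le\tau$ and $|\beta|>\tau$, we find
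\begin{equation}\label{5.4}
\|v\|\le2\|{\bf 1}_{|\beta|\le\tau}\Pi v\|+C\tau^{-1}\bigl(\|w_0v\|+\|g\|\bigr).
\end{equation}
The kernel of $\Pi$ is $\oc(\ell^2)$ on the diagonal, and by (H) the set $\{|\beta|\le\tau\}$ has area $\oc(\tau)$. So the squared Hilbert--Schmidt norm of ${\bf 1}_{|\beta|\le\tau}\Pi$ is $\oc(\tau\ell^2)$. After imposing $\oc(\tau\ell^2+\tau^{-2})=\oc(\tau\ell^2)$ linear conditions on $g$, we can therefore absorb the two terms containing $v$ on the right of \eqref{5.4}. By the min-max principle,
$$s_j(\chi B^{-1})\le C\ell^2/j\qquad\text{for }C\ell^{4/3}\le j\le C\ell^2 .$$
For $j\ge\ell^2$ the same bound follows from $r^3s_j(\chi)\le C(\ell^2/j)^{N/2}$. Consequently $s_j(FB^{-1})\le C\ell^2j^{-3/2}$ for $j\ge C\ell^{4/3}$.

Since $\ell^{4/3}=r^{14/15}$, we may write $FB^{-1}=K_1+K_2$ with
$${\rm rank}\,K_1\le Cr^{14/15},\quad\|K_1\|\le Cr^3,\quad\|K_2\|\le\tfrac12,\quad\|K_2\|_{\rm tr}\le Cr^{14/15}.$$
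This gives \eqref{5.2}. In the region of \eqref{5.3}, the operator $(I+FB^{-1})^{-1}=BV^{-1}A^{-1}VZ$ has norm $\oc(r)$ by Proposition \ref{P32}. Hence
$$\bigl|\det(I+K_2)/D\bigr|=\bigl|\det\bigl(I-K_1(I+FB^{-1})^{-1}\bigr)\bigr|\le(Cr^4)^{Cr^{14/15}}.$$
As $\log|\det(I+K_2)|\ge-Cr^{14/15}$, we obtain \eqref{5.3}.
\end{proof}

Let $N_A(a,b)$ and $N_B(a,b)$ be the numbers of zeros of $A$ and $B$ with $a\le\re k<b$ and $|\im k|\le C_0$.

\begin{prop}\label{P52}
For $0<\delta\le1$ and $r/2\le a<b\le r$ we have
$$N_A(a,b)\le N_B(a-\delta,b+\delta)+C_\delta\,r^{19/20}\log r,$$
and the same inequality holds with $A$ and $B$ interchanged.
\end{prop}

\begin{proof}
Put $u=\log|D|$. We first show that, for $r/2\le x_0\le r$,
\begin{equation}\label{5.5}
\int_{|y|\le2C_0}\int_{|x-x_0|\le2C_0}|u(x+\ii y)|\,dx\,dy\le Cr^{19/20}.
\end{equation}
For $0<y\le2C_0$ consider the rectangle $|\re k-x_0|\le3C_0$, $y\le\im k\le y+2C_0$. There $u$ is subharmonic, and by \eqref{5.1}, \eqref{5.2} it is at most
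$$M_y=r^{19/20}+C\mu^2(r^2/y)^{1/10}{\bf 1}_{y<1/r}.$$
At the centre, $u\ge-r^{19/20}$ by \eqref{5.3}. The harmonic measure from the centre has a density bounded from below on the part $|x-x_0|\le2C_0$ of the lower side. The mean value inequality for $M_y-u\ge0$ shows that the inner integral in \eqref{5.5} is at most $CM_y$. We integrate in $y$, treat $y<0$ in the same way, and get \eqref{5.5}.

We may assume $C_0\ge1$. Let $d(y)$ be smooth, even and non-decreasing for $y\geq0$, with $d=\delta$ for $|y|\le C_0$ and $d=|y|$ for $|y|\ge2C_0$. Let $0\le g\le1$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $\psi\in C_0^\infty(-\ep_0/4,\ep_0/4)$ be equal to $1$ near $0$. Set
$$\varphi(x+\ii y)=g\Bigl(\frac{x-a}{d(y)}\Bigr)\,g\Bigl(\frac{b-x}{d(y)}\Bigr)\,\psi(y/r).$$
Then
$$\sum_{\text{zeros of }A}\varphi-\sum_{\text{zeros of }B}\varphi=\frac1{2\pi}\iint u\,(\pa_x^2+\pa_y^2)\varphi\,dx\,dy .$$
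The part $|y|\le2C_0$ of the integral is $\oc_\delta(r^{19/20})$ by \eqref{5.5}. On the rest of the support we have $|u|\le r^{19/20}$. There the second derivatives of $\varphi$ are $\oc(y^{-2})$, on a set whose horizontal sections have length $\oc(|y|)$. So this part is $\oc(r^{19/20}\log r)$.

Finally, all zeros of $A$ and $B$ in ${\rm supp}\,\varphi$ lie in $|y|\le C_0$, where ${\bf 1}_{[a,b)}(x)\le\varphi\le{\bf 1}_{[a-\delta,b+\delta)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The eigenvalue-free region follows from Propositions \ref{P21} and \ref{P32}. Put $\mathcal W(r)=W_0r^2+W_1r$. Propositions \ref{P41}, \ref{P42} and \ref{P52} give
$$N_A(r/2,r)=\mathcal W(r)-\mathcal W(r/2)+\oc(r).$$
Under (NP) the error is $\oc(\delta r)+o(r)$ for every $\delta>0$, hence it is $o(r)$. We sum over dyadic intervals. Since $|k|=\re k+\oc(1/|k|)$ in the strip, we obtain \eqref{1.3} and \eqref{1.4} for $\mathcal S(C_0)$.

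On each component of $\{k\in\dc_r:|\im k|>\frac12\ep_0\re k\}$ the function $D$ is holomorphic and satisfies \eqref{5.2}. It satisfies \eqref{5.3} at $k=r(1\pm\ii\ep_0)$. We rescale by $r$, map conformally onto a disc and apply Jensen's inequality. For $\theta'<\theta$ this shows that $A$ has $\oc(r^{19/20})$ zeros with $r/2\le|k|\le r$, $|\arg k|\le\theta'$ and $|\im k|\ge\ep_0\re k$. Thus
$$N(r;\mathcal A(\theta'))=N(r;\mathcal S(C_0))+\oc(r^{19/20}).$$
Since $\theta$ may be taken arbitrarily close to $\pi/2$, the theorem is proved.
\end{proof}

\section{Non-real eigenvalues for the ball}

Let $K$ and $\gamma$ be as in Theorem \ref{T2}, so that $\beta=x_3/2$. For $n\ge1$ let $\hc_n\subset L^2_t$ be the space with orthonormal basis
$$X_l=(l(l+1))^{-1/2}\nabla_\Gamma Y_l^n,\quad JX_l,\qquad l\ge n,$$
where $Y_l^n$ are the usual spherical harmonics. It reduces $\Theta$, $\beta$, $\Delta$ and $Z$. By $O(3)$ invariance and \eqref{2.2}, $\Theta X_l=T_lX_l$ and $\Theta JX_l=-T_lJX_l$ with scalars $T_l(k)$. If $\re k=r$ and $\im k$ is bounded, then \eqref{2.4}, \eqref{2.2} and Cauchy's inequality give
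\begin{equation}\label{6.1}
T_l(k)=t(l,r)+\oc(1/r),\qquad\im T_l(k)=\oc(|\im k|/r).
\end{equation}
The recurrence for $x_3Y_l^n$ and integration by parts give
\begin{gather*}
x_3X_l=a_{l+1}X_{l+1}+a_lX_{l-1}\pm\ii b_lJX_l,\\
a_l=\Bigl(\frac{(l^2-n^2)(l^2-1)}{l^2(4l^2-1)}\Bigr)^{1/2},\qquad b_l=\frac n{l(l+1)},
\end{gather*}
with a fixed sign, which plays no role. It follows that the equation $A(k)u=0$ for $u=\sum(f_lX_l+g_lJX_l)$ is invariant under the involution $(f_l,g_l)\mapsto(-1)^l(g_l,f_l)$. If it has a non-zero solution, it therefore has one with $g_l=\pm(-1)^lf_l$. Then, for some $\varepsilon\in\{1,-1\}$,
\begin{equation}\label{6.2}
a_{l+1}f_{l+1}+a_lf_{l-1}=\omega_lf_l,\qquad\omega_l=2T_l-\ii\varepsilon(-1)^{l-n}b_l,\quad l\ge n .
\end{equation}

\begin{prop}\label{P61}
There is $\tau_0>0$ with the following property. For every compact $I\subset(0,\tau_0)$ there is $c>0$ such that $A(k)$ is injective on $\hc_n$ whenever $\re k\ge1/c$, $|\im k|\le c$ and $n^3/(2(\re k)^2)\in I$.
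\end{prop}

\begin{proof}
Suppose that \eqref{6.2} has non-zero square summable solutions along a sequence with $r=\re k\to\infty$, $\im k\to0$ and $n^3/(2r^2)\to\tau>0$. We show that $\tau$ cannot be small. By complex conjugation we may assume $\varepsilon=1$. Normalise $f$ by $|f_{2n}|^2+|f_{2n-1}|^2=1$. The quantities $c_l=a_lf_l\bar f_{l-1}$ and $e_l=a_l^2(|f_l|^2+|f_{l-1}|^2)$ vanish at $l=n$, and \eqref{6.2} gives
\begin{gather}
c_{l+1}+\bar c_l=\omega_l|f_l|^2,\label{6.3}\\
e_{l+1}-e_l=(a_{l+1}^2-a_l^2)|f_l|^2+\re\bigl(\omega_l(\bar c_{l+1}-c_l)\bigr).\label{6.4}
\end{gather}

\emph{Bounds for $f$.} Fix $0<\ep<1$. Put $v_l=2t(l,r)$ and $\tilde e_l=e_l-v_l\re c_l$. For $(1+\ep)n\le l\le r/2$, the quantity $\tilde e_l$ is comparable with $|f_l|^2+|f_{l-1}|^2$. By \eqref{6.1} and \eqref{6.4},
$$|\tilde e_{l+1}-\tilde e_l|\le C_\ep\bigl(a_{l+1}^2-a_l^2+v_{l+1}-v_l+r^{-1}+b_l\bigr)(\tilde e_l+\tilde e_{l+1}).$$
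The sequences $a_l$ and $v_l$ are increasing and bounded. So the coefficients are uniformly small and have bounded sum, whence
\begin{equation}\label{6.5}
C_\ep^{-1}\le|f_l|^2+|f_{l-1}|^2\le C_\ep,\qquad(1+\ep)n\le l\le r/2 .
\end{equation}
For $n\le l\le(1+\ep)n$ we have $\omega_l=\oc(1/n)$ and $a_{l+1}^2-a_l^2\ge c/n$. Put $S_l=n^{-1}\sum_{j<l}|f_j|^2$. Then \eqref{6.3} gives $|c_j|\le CS_l$ for $j\le l$, and \eqref{6.4} gives $e_l\ge(c-C\ep)S_l$. For a small fixed $\ep$ we get
\begin{equation}\label{6.6}
|c_l|+S_l\le Ce_l,\qquad n\le l\le(1+\ep)n .
\end{equation}
In particular $\sum_{l\le r/2}|f_l|^2\le Cr$.

Next consider any semiclassical defect measure of $u/\|u\|$, with $h=1/r$. By ellipticity it has mass one and is supported in $\Sigma_+\cup\Sigma_-$. Since $n/r\to0$, the angular momentum about the $x_3$-axis vanishes on its support. Off the zero section, the eigenvalues of the principal symbol of $A$ are simple and of real principal type. So, by propagation of singularities, the support is there a union of bicharacteristics. Those with zero angular momentum run along meridians, and each of them reaches the zero section over the equator. Thus the measure charges $\{|\xi|<1/4\}$. It follows that $\sum_l|f_l|^2\le Cr$.

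Now sum the imaginary part of \eqref{6.3} from $l$ to infinity. Using \eqref{6.1} and \eqref{6.5}, we find
\begin{equation}\label{6.7}
|\im c_l|\le C\bigl(|\im k|+n/l+n/r\bigr),\qquad l\ge2n .
\end{equation}

\emph{The limit system.} For $l=n+2j$ regard
$$P=(-1)^j\sqrt{a_l}\,f_l,\qquad Q=(-1)^j\sqrt{a_{l+1}}\,f_{l+1}$$
as functions of $s=(l^2/n^2-1)^{1/2}$, interpolated linearly. By \eqref{6.2} and \eqref{6.5} they are bounded and equicontinuous on compact subsets of $(0,\infty)$. There we have $ds/dl=(1+o(1))/(2na_l)$ and
$$2nT_l\to w(s):=\tau(1+s^2),\qquad nb_l\to b(s):=(1+s^2)^{-1}.$$
So a subsequence converges to a non-zero solution of
$$Q'=(w-\ii b)P,\qquad P'=-(w+\ii b)Q .$$
The sum $|P|^2+|Q|^2$ is constant, and we rescale it to $1$. Then $c_{l+1}\to Q\bar P$ and $e_l\to s/(2\la s\ra)$. Set $y_1=|P|^2-|Q|^2$ and $y_2+\ii y_3=2Q\bar P$. The unit vector $y$ satisfies
\begin{equation}\label{6.8}
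y_1'=-2wy_2+2by_3,\qquad y_2'=2wy_1,\qquad y_3'=-2by_1 .
\end{equation}
By \eqref{6.6} we have $y(0)=\pm(1,0,0)$, and by \eqref{6.7} we have $y_3(\infty)=0$.

\emph{Small $\tau$.} It remains to show that the solution of \eqref{6.8} with $y(0)=(1,0,0)$ has $y_3(\infty)\ne0$ for all small $\tau>0$. For $\tau=0$ the solution is $y^0=(\cos2\vartheta,0,-\sin2\vartheta)$, where $\vartheta=\arctan s$, and $y^0_3(\infty)=0$. Substituting $s=\tau^{-1/3}x$, we obtain
$$\tau^{-1/3}y_3(\infty)=-2\int_0^\infty\frac{(y_1-y_1^0)(\tau^{-1/3}x)}{\tau^{2/3}+x^2}\,dx .$$
The flow of \eqref{6.8} consists of rotations, so $|y-y^0|\le2\min\{1,\int_0^sw\}$. The integrand is therefore bounded by $2\min\{x,x^{-2}\}$.

For fixed large $s_0$ and $\tau\to0$, the vector $y(s_0)$ tends to $y^0(s_0)=(-1,0,0)+\oc(1/s_0)$. For $s\ge s_0$, dropping $b$ from \eqref{6.8} changes the solution by $\oc(1/s_0)$. Hence $y_1(\tau^{-1/3}x)\to-\cos(2x^3/3)$ for $x>0$. By dominated convergence,
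$$\lim_{\tau\to0}\tau^{-1/3}y_3(\infty)=-2\int_0^\infty\frac{1-\cos(2x^3/3)}{x^2}\,dx<0 .$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $n$ satisfy $\tau_0/10\le n^3/(2r^2)\le\tau_0/5$. There are at least $cr^{2/3}$ such integers. The operators $V$, $B$ and $F$ preserve $\hc_n$, and restriction does not increase singular values. So Propositions \ref{P41}, \ref{P51} and \ref{P52} hold on $\hc_n$, uniformly in $n$.

By \eqref{4.2}, up to an error of norm $\oc(1/n)$, the restriction of $B(k)$ to $\hc_n$ is the direct sum of the two Jacobi matrices with diagonal entries $t(l,k)$ and off-diagonal entries $\mp a_l/2$. Discard the indices $l\le r^{5/6}$. For the others we have $a_l=\frac12+o(1)$, and for $l\ge Cr$ the matrices are uniformly positive. Cut the range $r^{5/6}<l<Cr$ into blocks of length about $\sqrt r$. This is a perturbation of rank $o(r)$, and on each block the entries are constant up to $o(1)$. Hence, uniformly in $n$ and $r/4\le k\le4r$,
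$$n_-(B(k)|_{\hc_n})=c_*k+o(r),$$
where
$$c_*=\frac2\pi\,{\rm area}\{(\rho,\vartheta)\in\R^+\times(0,\pi):\ 2t(\rho,1)<\cos\vartheta\}>0 .$$

By Proposition \ref{P52}, the restriction of $A$ to $\hc_n$ has at least $c_*r/4$ zeros with $r/2\le\re k\le r-1$ and $|\im k|\le C_0$. By Proposition \ref{P61} with $I=[\tau_0/10,4\tau_0/5]$, none of them satisfies $|\im k|\le c$. Summing over $n$, we get
$$N(r;\mathcal S(C_0))-N(r;\mathcal S(c))\ge c'r^{5/3}.$$
Together with \eqref{1.3}, this proves the theorem.
\end{proof}

\end{document}
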